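\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cum}{cum}

\title{An elementary proof of the high-frequency excursion formula\\
for smoothed needlet fields on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marinucci and Vadlamani on excursion
probabilities for smoothed Hermite transforms of spherical needlet fields. The
main observation is that, at high frequency, these fields converge to a single
finite-dimensional Gaussian field which depends only on the smoothing kernel.
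The convergence follows from the three-term recurrence for Legendre polynomials
and the method of moments. The excursion probability of the limit is then
evaluated by one change of variables. The argument needs slightly weaker
hypotheses than the original and gives constants that depend on the kernel
alone. It also shows that for even kernels the published formula must be
multiplied by one half.
\end{abstract}

\section{Introduction}

\subsection{Motivations and general framework}

Let $T=\sum_{\ell\ge1}T_\ell$ be a centred isotropic Gaussian field on $S^2$
with angular power spectrum $\{C_\ell\}$. Its Fourier components $T_\ell$ are
independent, with covariances $\frac{2\ell+1}{4\pi}C_\ell P_\ell(\langle
x,y\rangle)$, where $P_\ell$ is the Legendre polynomial of degree $\ell$. Fix
$B>1$ and a real $C^1$ function $b\not\equiv0$ supported in $[B^{-1},B]$. The
needlet field at scale $j$ (see \cite{NPW,BKMP}) and its normalization are
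\[
\beta_j=\sum_\ell b(\ell/B^j)\,T_\ell,\qquad
\sigma_j^2=\E\beta_j^2(x),\qquad \widetilde\beta_j=\beta_j/\sigma_j .
\]
Local averages of polynomials in $\widetilde\beta_j$ are used to look for
asymmetries in the Cosmic Microwave Background, and to calibrate such tests one
needs the law of their maxima. With this motivation, Marinucci and Vadlamani
\cite{MV} fixed a real, nonzero kernel
\begin{equation}\label{kernel}
K=\sum_{\ell=1}^{L}\frac{2\ell+1}{4\pi}\,\kappa(\ell)P_\ell
\end{equation}
and studied the fields
\[
g_{j;q}(x)=\int_{S^2}K(\langle x,y\rangle)\,H_q(\widetilde\beta_j(y))\,dy,
\qquad v_j^2=\E g_{j;q}^2(x),\qquad \widetilde g_{j;q}=g_{j;q}/v_j ,
\]
where $H_q$ is the Hermite polynomial of degree $q\ge1$. Writing $C_{\ell;j,q}$
for the angular power spectrum of $g_{j;q}$, the second spectral moment of
$\widetilde g_{j;q}$ is
\begin{equation}\label{lambdaj}
\lambda_{j;q}=\frac{\sum_{\ell=1}^L(2\ell+1)\,C_{\ell;j,q}\,P_\ell'(1)}
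{\sum_{\ell=1}^L(2\ell+1)\,C_{\ell;j,q}} .
\end{equation}

\subsection{Main result}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
Put $\nu=2$ if $K$ is even, that is, if $\kappa(\ell)=0$ for all odd $\ell$, and
put $\nu=1$ otherwise. Under the hypotheses of \cite{MV}, we prove in
Theorem~\ref{main} that there are $\alpha>1$ and $\mu^+>0$ such that, for
$u>\mu^+$,
\begin{equation}\label{result}
\limsup_{j\to\infty}\Bigl|\Pr\Bigl\{\sup_{S^2}\widetilde g_{j;q}>u\Bigr\}
-\frac1\nu\bigl\{2(1-\Phi(u))+2u\phi(u)\lambda_{j;q}\bigr\}\Bigr|
\le e^{-\alpha u^2/2}.
\end{equation}
For $\nu=1$ this is exactly the main result of \cite{MV}, Theorem~20 there.
That theorem is stated without the factor $1/\nu$, and in that form it is false
for even kernels; see Remark~\ref{even}. Thus \eqref{result} gives the published
statement for every kernel for which it holds, and corrects it for the others.

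The proof in \cite{MV}, which is the only one we know, starts from the premise
that $\widetilde g_{j;q}$ has no limit in law. It therefore compares
$\widetilde g_{j;q}$ with a Gaussian field that changes with $j$. The comparison
uses the needlet correlation inequality of \cite{BKMP}, the Stein--Malliavin
fourth moment bound, a tightness argument and the theory of merging
distributions. The Gaussian fields are then treated by the Gaussian kinematic
formula and the error bound of \cite{TTA,AT}. That bound has to be made uniform
in $j$, which takes an entropy argument and a long appendix.

We show instead that $\widetilde g_{j;q}$ does converge. The kernel sees only
finitely many harmonic coefficients of $H_q(\widetilde\beta_j)$, and after
normalization these become independent standard Gaussians. One weighted $L^2$
estimate for the correlation of $\beta_j$ gives both their covariances and
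their asymptotic normality. There remains a single Gaussian vector in $\R^n$,
for which calculus suffices. None of the tools listed in the previous paragraph
is needed, and no result of \cite{MV} is used.

Several of the ingredients have precedents. The calculation in
Lemma~\ref{corr} is the usual one for the spatial variance of a zonal function
in work on spherical uncertainty principles; see \cite{DX} and
\cite[Lemma~4.2]{IN}. Cumulants of needlet functionals were bounded by deleting
edges from diagrams in \cite{BKMP}, and likewise in \cite{MV}. The central limit
theorem for $\int_{S^2}H_q(\widetilde\beta_j)$ is in \cite{CM}. The Gaussian
estimate of Proposition~\ref{tail} is an instance of the tube method
\cite{Sun,TK} and is not new. Our direct proof of it counts global maximizers,
as in \cite{AW,TTA}, using the change of variables behind Weyl's tube formula
\cite{Weyl}. For a single even multipole, the factor $1/2$ appears in
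\cite{FA}.

\subsection{Plan of the paper}

Section~\ref{sec:back} states the classical formulae that we use.
Section~\ref{sec:gauss} treats the limiting Gaussian field.
Section~\ref{sec:sub} contains the covariance estimates and
Section~\ref{sec:weak} the central limit theorem. The proof of \eqref{result} is
completed in Section~\ref{sec:exc}. We write $X\lesssim Y$ when $X\le cY$ for a
constant $c$ that does not depend on $j$.

\section{Background: three classical formulae}\label{sec:back}

\paragraph{The addition formula.}
Let $\{Y_{\ell m}\}$ be a real orthonormal basis of spherical harmonics. Then
(see \cite[Chapter~3]{MP})
\[
\sum_{m=-\ell}^{\ell}Y_{\ell m}(x)Y_{\ell m}(y)
=\frac{2\ell+1}{4\pi}P_\ell(\langle x,y\rangle).
\]
Since $\int_{-1}^1P_kP_\ell=2\delta_{k\ell}/(2\ell+1)$, it follows that for
every polynomial $Q$
\begin{equation}\label{FH}
\int_{S^2}Q(\langle x,y\rangle)Y_{\ell m}(y)\,dy
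=\Bigl(2\pi\int_{-1}^1QP_\ell\Bigr)Y_{\ell m}(x).
\end{equation}
We recall also that $P_\ell(\pm1)=(\pm1)^\ell$, that
$P_\ell'(1)=\ell(\ell+1)/2$, and that $|P_\ell|<1$ on $(-1,1)$ for $\ell\ge1$.

\paragraph{The diagram formula.}
If $Z_1,\dots,Z_p$ are jointly Gaussian, centred and of unit variance, then
(see \cite[Proposition~4.15]{MP})
\begin{equation}\label{diagram}
\cum\bigl(H_q(Z_1),\dots,H_q(Z_p)\bigr)
=\sum_{\Gamma}\ \prod_{\text{edges }\{i,k\}\text{ of }\Gamma}\E Z_iZ_k .
\end{equation}
Here each of the vertices $1,\dots,p$ carries $q$ half-edges, and $\Gamma$ runs
over the ways of pairing these into a connected multigraph without loops. For
$p=2$ the right-hand side is $q!\,(\E Z_1Z_2)^q$.

\paragraph{The area formula.}
If $F$ is a smooth map from an $n$-dimensional Riemannian manifold $M$ to $\R^n$
and $h\ge0$ is a Borel function on $M$, then (see \cite[Section~3.2]{Fed})
\begin{equation}\label{area}
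\int_{\R^n}\ \sum_{\zeta\in F^{-1}(z)}h(\zeta)\,dz=\int_M h\,|\det dF| .
\end{equation}

\section{Spherical Gaussian fields}\label{sec:gauss}

Multiplying $K$ by a positive constant changes neither $\widetilde g_{j;q}$ nor
$\lambda_{j;q}$. We may therefore assume throughout that the weights
$\eta_\ell=\frac{2\ell+1}{4\pi}\kappa^2(\ell)$ sum to one. Let $n=L(L+2)$ and
define
\[
\psi(x)=\bigl(\kappa(\ell)Y_{\ell m}(x)\bigr)_{1\le\ell\le L,\,|m|\le\ell}\in\R^n,
\qquad f_z(x)=z\cdot\psi(x),\qquad S(z)=\max_{S^2}f_z
\]
for $z\in\R^n$. Our aim in this section is to find the tail of $S(\xi)$, where
$\xi$ is a standard Gaussian vector in $\R^n$. All constants here depend on $K$
only.

By the addition formula,
\[
\psi(x)\cdot\psi(y)=r(\langle x,y\rangle),\qquad r=\sum_\ell\eta_\ell P_\ell .
\]
In particular $|\psi|=1$. Differentiating once in $x$ and once in $y$ at $y=x$
shows that $d\psi$ multiplies inner products of tangent vectors by
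\[
\lambda=r'(1)=\sum_\ell\eta_\ell P_\ell'(1)\ge1 .
\]
Let $E_x\subset\R^n$ be the $(n-3)$-dimensional space orthogonal to $\psi(x)$
and to the range of $d\psi(x)$. Then $x$ is a critical point of $f_z$, with
$f_z(x)=t$, if and only if
\begin{equation}\label{crit}
z=t\psi(x)+w,\qquad w\in E_x .
\end{equation}
For such $z$ put $D_x(t,w)=\lambda^{-1}\det\nabla^2f_z(x)$, where the Hessian is
taken in an orthonormal frame. Since $\psi$ has bounded second derivatives,
$|D_x(t,w)|\lesssim t^2+|w|^2$.

\begin{lemma}\label{det}
If $W$ is a standard Gaussian vector in $E_x$, then
$\E D_x(t,W)=\lambda(t^2-1)+1$.
\end{lemma}

\begin{proof}
Use latitude $\theta$ and longitude $\varphi$, with the equator passing through
$x$, and denote the corresponding derivatives by subscripts $1$ and $2$. Then
\[
|\psi_1|^2=\lambda,\qquad \psi_1\cdot\psi_2=0,\qquad
|\psi_2|^2=\lambda\cos^2\theta .
\]
The first derivatives of these three functions vanish at $x$, so there each
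$\psi_{ik}$ is orthogonal to $\psi_1$ and $\psi_2$. Differentiating
$\psi\cdot\psi_i=0$ gives $\psi\cdot\psi_{ik}=-\lambda\delta_{ik}$ at $x$. Hence
the vectors $h_{ik}=\psi_{ik}(x)+\lambda\delta_{ik}\psi(x)$ lie in $E_x$. By the
product rule we have Gauss's identity
\[
\psi_{11}\cdot\psi_{22}-|\psi_{12}|^2
=\partial_1\partial_2(\psi_1\cdot\psi_2)
-\tfrac12\partial_2^2|\psi_1|^2-\tfrac12\partial_1^2|\psi_2|^2 ,
\]
whose right-hand side equals $\lambda$ at $x$. Thus
$h_{11}\cdot h_{22}-|h_{12}|^2=\lambda-\lambda^2$. For $z$ as in \eqref{crit},
the Hessian has entries $z\cdot\psi_{ik}=w\cdot h_{ik}-\lambda t\delta_{ik}$,
and therefore
\[
\lambda\,\E D_x(t,W)=\lambda^2t^2+h_{11}\cdot h_{22}-|h_{12}|^2
=\lambda^2(t^2-1)+\lambda .\qedhere
\]
\end{proof}

\begin{lemma}\label{max}
{\rm(i)} For almost every $z$, the function $f_z$ has exactly $\nu$ global
maximizers.

{\rm(ii)} There is $\delta>0$ such that, if $z$ is as in \eqref{crit} and
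$|w|\le\delta t$, then $x$ is a global maximizer of $f_z$.
\end{lemma}

\begin{proof}
We have $r<1$ on $(-1,1)$, while $1-r(-1)=2\sum_{\ell\text{ odd}}\eta_\ell$.
Since $|\psi(x)-\psi(y)|^2=2-2r(\langle x,y\rangle)$, the map $\psi$ is
injective if $\nu=1$, and identifies exactly the antipodal pairs if $\nu=2$.

(i) The function $S$ is convex, hence differentiable almost everywhere. If $x$
maximizes $f_z$, then $z'\mapsto S(z')-z'\cdot\psi(x)$ is nonnegative and
vanishes at $z$. So if $S$ is differentiable at $z$, every maximizer satisfies
$\psi(x)=\nabla S(z)$, and the maximizers form a single fibre of $\psi$.

(ii) Let $y\in S^2$ and $s=\langle x,y\rangle$. If $\nu=2$, then $f_z$ is even
and we may assume $s\ge0$. The polynomial $(1-r(s))/(1-s)$ equals $\lambda$ at
$s=1$, so it is positive on $[-1,1]$ if $\nu=1$ and on $[0,1]$ if $\nu=2$. Thus
$1-r(s)\ge c(1-s)$ for some $c>0$. The function $f_w$ and its gradient vanish at
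$x$. Taylor's formula along a shortest geodesic from $x$ to $y$, whose squared
length is at most $\frac{\pi^2}{2}(1-s)$, gives $|f_w(y)|\le c'|w|(1-s)$ for
some $c'>0$. Hence
\[
f_z(x)-f_z(y)=t(1-r(s))-f_w(y)\ge(ct-c'|w|)(1-s),
\]
and $\delta=c/c'$ has the required property.
\end{proof}

\begin{proposition}\label{tail}
The random variable $S(\xi)$ has a density, and for $u\ge0$
\[
\Bigl|\Pr\{S(\xi)>u\}-\frac1\nu\bigl\{2(1-\Phi(u))+2u\phi(u)\lambda\bigr\}\Bigr|
\lesssim e^{-(1+\delta^2/2)u^2/2}.
\]
\end{proposition}

\begin{proof}
Remove one point from $S^2$; the vectors $z$ for which that point is critical
form a null set. The rest of the sphere is contractible, so on it we may choose
a smooth orthonormal basis $e_1(x),\dots,e_{n-3}(x)$ of $E_x$. Parametrize
\eqref{crit} by
\[
F(x,t,a)=t\psi(x)+w,\qquad w=\sum_m a_me_m(x),\qquad (t,a)\in\R\times\R^{n-3}.
\]
We compute $dF$ at a given $x$ in the coordinates used for Lemma~\ref{det}. The
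derivatives in $t$ and $a$ are $\psi,e_1,\dots,e_{n-3}$. Together with
$\psi_1/\sqrt\lambda$ and $\psi_2/\sqrt\lambda$ they form an orthonormal basis
of $\R^n$, in which $dF$ is block triangular. Differentiating $F\cdot\psi_k=0$
gives $\partial_iF\cdot\psi_k=-F\cdot\psi_{ik}$, whence $|\det dF|=|D_x(t,w)|$.
At a maximizer the Hessian is negative semidefinite, so there $D_x(t,w)\ge0$.

The density of $\xi$ at $F(x,t,a)$ is $(2\pi)^{-1}\phi(t)\prod_m\phi(a_m)$. We
apply \eqref{area} to this density, multiplied by the indicator that $t>u$ and
that $x$ maximizes $f_{F(x,t,a)}$. By Lemma~\ref{max}(i), for every real $u$,
\begin{equation}\label{exact}
\nu\Pr\{S(\xi)>u\}=\frac1{2\pi}\int_u^\infty\phi(t)\int_{S^2}
\E\bigl[D_x(t,W)\,\one\{x\text{ maximizes }f_{t\psi(x)+W}\}\bigr]\,dx\,dt ,
\end{equation}
with $W$ standard Gaussian in $E_x$. In particular $S(\xi)$ has a density.

If the indicator is omitted, Lemma~\ref{det} turns the right-hand side of
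\eqref{exact} into
\[
2\int_u^\infty\{\lambda(t^2-1)+1\}\phi(t)\,dt=2u\phi(u)\lambda+2(1-\Phi(u)).
\]
Let $u\ge0$. By Lemma~\ref{max}(ii), the indicator can vanish only if
$|W|>\delta t$, and then $|D_x(t,W)|\lesssim|W|^2$. Moreover
\[
\E\bigl[|W|^2\one\{|W|>\delta t\}\bigr]
\le e^{-\delta^2t^2/4}\,\E\bigl[|W|^2e^{|W|^2/4}\bigr]\lesssim e^{-\delta^2t^2/4}.
\]
The omission thus costs at most a constant times
$e^{-\delta^2u^2/4}(1-\Phi(u))\le e^{-(1+\delta^2/2)u^2/2}$.
\end{proof}

\section{Gaussian subordinated fields}\label{sec:sub}

We now return to the fields $g_{j;q}$, under the following assumptions.

\begin{condition}\label{spec}
We have $C_\ell=G(\ell)\ell^{-\tau}$ with $\tau>2$, where
$0<c_0\le G(s)\le d_0$ and $|G'(s)|\le c_1/s$ for all $s>0$.
\end{condition}

\begin{condition}\label{var}
There is $c_2>0$ such that $v_j^2\ge c_2B^{-2j}$ for all large $j$.
\end{condition}

These follow from Conditions 11 and 12 of \cite{MV}, which bound the derivatives
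of $G$ up to some order $M\ge1$ and bound $B^{2j}v_j^2$ on both sides.
Condition~\ref{var} forces $q\ge2$, because $g_{j;1}=0$ as soon as $B^{j-1}>L$.

From now on $j$ is large and $N=B^j$. The covariance of $\widetilde\beta_j$ is
$\rho_j(\langle x,y\rangle)$, where $|\rho_j|\le1$ and
\[
\rho_j=\sum_{\ell\ge0}\frac{2\ell+1}{4\pi}\,\omega_\ell P_\ell,\qquad
\omega_\ell=\frac{b^2(\ell/N)\,C_\ell}{\sigma_j^2},\qquad\omega_0=0 .
\]

\begin{lemma}\label{corr}
Under Condition~\ref{spec},
\[
\int_{-1}^1(N^{-2}+1-s)\,\rho_j^2(s)\,ds\lesssim N^{-4},\qquad
\int_{-1}^1|\rho_j(s)|\,ds\lesssim N^{-2}\sqrt{\log N}.
\]
\end{lemma}

\begin{proof}
As $b^2$ is bounded away from zero on some interval, $\sigma_j^2\gtrsim
N^{2-\tau}$. The function $s\mapsto b^2(s/N)G(s)s^{-\tau}$ is supported in
$[N/B,BN]$, is $O(N^{-\tau})$, and has derivative $O(N^{-\tau-1})$. Hence
\[
\omega_\ell\lesssim N^{-2},\qquad|\omega_{\ell+1}-\omega_\ell|\lesssim N^{-3},
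\qquad\omega_\ell=0\ \text{ for }\ell>BN .
\]
Orthogonality and the recurrence
$(2\ell+1)sP_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$ give
\begin{align}
8\pi^2\int_{-1}^1\rho_j^2\,ds
&=\sum_{\ell\ge0}(2\ell+1)\omega_\ell^2
=\sum_{\ell\ge0}(\ell+1)(\omega_\ell^2+\omega_{\ell+1}^2),\label{parseval}\\
8\pi^2\int_{-1}^1s\rho_j^2\,ds
&=2\sum_{\ell\ge0}(\ell+1)\,\omega_\ell\,\omega_{\ell+1}.\notag
\end{align}
The first quantity is $O(N^{-2})$. The difference of the two is
$\sum_\ell(\ell+1)(\omega_{\ell+1}-\omega_\ell)^2=O(N^{-4})$. This proves the
first estimate. The second follows from it by the Cauchy--Schwarz inequality,
since $\int_{-1}^1(N^{-2}+1-s)^{-1}ds=\log(1+2N^2)$.
\end{proof}

Consider the harmonic coefficients
\[
A_{\ell m}=\int_{S^2}H_q(\widetilde\beta_j(y))\,Y_{\ell m}(y)\,dy ,
\]
whose dependence on $j$ we suppress. They are centred, and by \eqref{diagram}
with $p=2$ and \eqref{FH},
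\begin{equation}\label{cov}
\E A_{\ell m}A_{\ell'm'}=\gamma_\ell\,\delta_{\ell\ell'}\delta_{mm'},\qquad
\gamma_\ell=2\pi\,q!\int_{-1}^1\rho_j^q\,P_\ell\,ds .
\end{equation}
The addition formula gives $g_{j;q}=\sum_{\ell,m}\kappa(\ell)A_{\ell m}Y_{\ell
m}$. Hence $C_{\ell;j,q}=\kappa^2(\ell)\gamma_\ell$, and
\begin{equation}\label{vl}
v_j^2=\sum_{\ell=1}^L\eta_\ell\gamma_\ell,\qquad
\lambda_{j;q}=\sum_{\ell=1}^L\eta_\ell P_\ell'(1)\,\frac{\gamma_\ell}{v_j^2}.
\end{equation}

\begin{lemma}\label{flat}
Under Conditions~\ref{spec} and~\ref{var}, $\gamma_\ell/v_j^2\to1$ for
$1\le\ell\le L$, and $\lambda_{j;q}\to\lambda$.
\end{lemma}

\begin{proof}
We have $|\rho_j|^q\le\rho_j^2$ because $q\ge2$, and
$|P_\ell(s)-1|\lesssim1-s$ for $\ell\le L$. By Lemma~\ref{corr},
$\gamma_\ell=\gamma_0+O(N^{-4})$. Since the $\eta_\ell$ sum to one, also
\begin{equation}\label{v}
v_j^2=\gamma_0+O(N^{-4}).
\end{equation}
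Condition~\ref{var} now yields $\gamma_\ell/v_j^2=1+O(N^{-2})$, and the second
claim follows from \eqref{vl}.
\end{proof}

\section{Weak convergence}\label{sec:weak}

Let $\xi_j=(A_{\ell m}/v_j)_{1\le\ell\le L,\,|m|\le\ell}\in\R^n$. In the notation
of Section~\ref{sec:gauss} we have $\widetilde g_{j;q}=f_{\xi_j}$, so only
convergence in $\R^n$ is required.

\begin{proposition}\label{clt}
Under Conditions~\ref{spec} and~\ref{var}, $\xi_j$ converges in law to the
standard Gaussian vector $\xi$.
\end{proposition}

\begin{proof}
Fix $z\in\R^n$ and let $h=\sum_{\ell,m}z_{\ell m}Y_{\ell m}$, so that
\[
z\cdot\xi_j=\frac1{v_j}\int_{S^2}h(y)\,H_q(\widetilde\beta_j(y))\,dy .
\]
This variable is centred, and its variance tends to $|z|^2$ by \eqref{cov} and
Lemma~\ref{flat}. For fixed $p\ge3$, multilinearity and \eqref{diagram} give
\[
|\cum_p(z\cdot\xi_j)|\le\frac{\|h\|_\infty^p}{v_j^p}\sum_\Gamma
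\int_{(S^2)^p}\ \prod_{\text{edges }\{i,k\}\text{ of }\Gamma}
|\rho_j(\langle y_i,y_k\rangle)|\,dy_1\cdots dy_p .
\]
Each $\Gamma$ is connected. Keep the $p-1$ edges of a spanning tree, bound the
other factors by $1$, and integrate out the leaves one at a time. The integral
is then at most $4\pi(2\pi\int_{-1}^1|\rho_j|)^{p-1}$. By Lemma~\ref{corr} and
Condition~\ref{var},
\[
|\cum_p(z\cdot\xi_j)|\lesssim N^p\bigl(N^{-2}\sqrt{\log N}\bigr)^{p-1}
=N^{2-p}(\log N)^{(p-1)/2}\longrightarrow0 .
\]
So all moments of $z\cdot\xi_j$ converge to those of $z\cdot\xi$. The method of
moments and the Cram\'er--Wold device finish the proof.
\end{proof}

\section{Asymptotics for the excursion probabilities}\label{sec:exc}

\begin{theorem}\label{main}
Let $K$ be as in \eqref{kernel}, with $\nu=2$ if $K$ is even and $\nu=1$
otherwise. There are $\alpha>1$ and $\mu^+>0$, depending only on $K$, such that
under Conditions~\ref{spec} and~\ref{var}, for all $u>\mu^+$,
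\[
\lim_{j\to\infty}\Bigl|\Pr\Bigl\{\sup_{x\in S^2}\widetilde g_{j;q}(x)>u\Bigr\}
-\frac1\nu\bigl\{2(1-\Phi(u))+2u\phi(u)\lambda_{j;q}\bigr\}\Bigr|
\le\exp\Bigl(-\frac{\alpha u^2}{2}\Bigr),
\]
where $\lambda_{j;q}$ is given by \eqref{lambdaj}.
\end{theorem}

\begin{proof}
We have $\sup\widetilde g_{j;q}=S(\xi_j)$. The function $S$ is continuous and
$S(\xi)$ has no atoms, so Proposition~\ref{clt} gives
$\Pr\{S(\xi_j)>u\}\to\Pr\{S(\xi)>u\}$ for every $u$. By Lemma~\ref{flat},
$\lambda_{j;q}\to\lambda$. The limit in the theorem therefore exists and equals
the left-hand side of the estimate in Proposition~\ref{tail}. Take
$\alpha=1+\delta^2/4$, and take $\mu^+$ so large that $e^{\delta^2u^2/8}$ exceeds
the implied constant in that estimate for $u>\mu^+$.
\end{proof}

\begin{remark}\label{even}
The factor $1/\nu$ cannot be omitted. If $K$ is even, Theorem~\ref{main} and
$\lambda\ge1$ show that for $u>\mu^+$
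\[
\lim_{j\to\infty}\Bigl|\Pr\Bigl\{\sup_{S^2}\widetilde g_{j;q}>u\Bigr\}
-\bigl\{2(1-\Phi(u))+2u\phi(u)\lambda_{j;q}\bigr\}\Bigr|
\ge u\phi(u)-e^{-\alpha u^2/2},
\]
and the right-hand side is not $O(e^{-\alpha'u^2/2})$ for any $\alpha'>1$. The
reason is that the field takes equal values at antipodal points, so its maxima
come in pairs. Such fields are excluded by Assumption~2.1 of \cite{TTA}.

This case does occur under the hypotheses of \cite{MV}. Take $q=2$, any spectrum
allowed there, and $K$ proportional to $P_2$. Since
$\sum_\ell(2\ell+1)\omega_\ell=4\pi$, formulae \eqref{parseval} and \eqref{cov}
and the Cauchy--Schwarz inequality give
\[
\frac{8\pi}{(BN+1)^2}\le\gamma_0
=\frac1{2\pi}\sum_{\ell\le BN}(2\ell+1)\omega_\ell^2\lesssim N^{-2}.
\]
The proof of \eqref{v} did not use Condition~\ref{var}, so $v_j^2$ is of exact
order $B^{-2j}$ for large $j$. Also $v_j^2=\gamma_2>0$ whenever
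$\widetilde\beta_j$ is defined, because $\int_{-1}^1P_kP_\ell P_2\ge0$ with
strict inequality for $k=\ell\ge1$. The two-sided variance condition of
\cite{MV} is thus satisfied.
\end{remark}

\end{document}
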